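\documentclass[oneside]{amsart}
\usepackage{mathtools, amssymb, enumitem, geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainresult*}{Main result}
\newtheorem*{auxresult*}{Auxiliary result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ds}{\mathrm{d}}
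\newcommand{\AW}{\mathcal{AW}}
\newcommand{\cplbc}{\mathrm{Cpl}_{\mathrm{bc}}}

\title[Bicausal optimal transport for SDEs via quantiles]{Bicausal optimal transport for SDEs via quantiles:\\ a short proof of synchronous optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hitz and Robinson proved that the synchronous coupling solves the bicausal optimal transport problem between laws of scalar stochastic differential equations (SDEs), for three classes of coefficients. We give one short argument that covers all three. It applies to any two scalar SDEs with measurable coefficients, non-negative diffusion coefficients, and unique strong solutions. The equations are neither transformed nor regularised. We discretise them by the quantile functions of their own transition laws, and we deduce both the monotonicity and the convergence of this scheme from pathwise uniqueness.
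\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

How much does the value of a decision problem change when one stochastic model is replaced by another? For many problems the change is controlled by an adapted Wasserstein distance \cite{BBBE20, HR24}. Such a bound is of most use when an optimal coupling is known, since the distance can then be found by simulation. This article gives a short proof that, for scalar SDEs, it is optimal to use the same noise in both models.

Fix $T \in (0, \infty)$, $x_0 \in \R$, and Borel functions $b \colon [0,T] \times \R \to \R$ and $\sigma \colon [0,T] \times \R \to [0,\infty)$. Let $\mu$ be the law of the solution of
\begin{equation}\label{eq:sde}
	\ds X_t = b_t(X_t) \D t + \sigma_t(X_t) \D W_t, \quad X_0 = x_0, \quad t \in [0,T],
\end{equation}
and let $\nu$ be the law obtained from a second set of data $(\bar b, \bar \sigma, \bar x_0)$. For $p \ge 1$, the distance in question is given by
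\[
	\AW_p^p(\mu,\nu) \coloneqq \inf_{\pi \in \cplbc(\mu,\nu)} \E^\pi\biggl[\int_0^T |\omega_t - \bar\omega_t|^p \D t\biggr].
\]
Here $\cplbc(\mu,\nu)$ is the set of bicausal couplings, under which neither process anticipates the other. The \emph{synchronous coupling} arises from solving both equations with a single Brownian motion.

Its optimality was first shown for smooth coefficients by Bion-Nadal and Talay \cite{BT19}, by means of a Hamilton--Jacobi--Bellman equation. Backhoff-Veraguas, K\"allblad, and Robinson \cite{BKR22} treat Lipschitz coefficients by a truncated Euler--Maruyama scheme and reach continuous coefficients by approximation. The main theorem of Hitz and Robinson \cite[Theorem 6.1]{HR24} allows each equation to belong to any of the following classes, stated in full in Assumption~\ref{ass:classes}:
\begin{enumerate}[label=(\arabic*)]
	\item continuous coefficients of linear growth, with pathwise uniqueness;
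	\item drift with finitely many jumps and up to exponential growth, Lipschitz diffusion;
	\item bounded measurable drift, bounded and non-degenerate H\"older diffusion.
\end{enumerate}
Their proof uses a stability result for class (1), a transformation and the error analysis of a semi-implicit scheme for class (2), Zvonkin's transformation for class (3), and a further step to mix the classes. Recently, Jiang and Lim \cite{JL26} combined Wong--Zakai approximations with a stability theory for causal transport under shifts of the filtrations. They cover fractional noise and path-dependent costs, which we do not consider, and they pass from smooth equations to irregular It\^o SDEs by a second approximation.

We show that the regularity of the coefficients matters only in so far as it makes the equations well posed.

\begin{mainresult*}
If both SDEs have unique strong solutions, then the synchronous coupling is an optimal bicausal coupling for every continuous submodular running cost with suitable growth. In particular, this holds for any two equations from classes (1)--(3), and $\AW_p$ can be computed from any strongly convergent approximations of the two solutions.
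\end{mainresult*}

As in \cite{BKR22, HR24, JL26}, we look for a discretisation that is increasing in the Brownian increments. The simplification comes from the choice of scheme. We feed each increment into the quantile function of the \emph{exact} transition law. The proof then has three steps.
\begin{enumerate}[label=(\alph*)]
	\item The scheme is increasing, because solutions with the same noise cannot cross.
	\item The scheme converges, because quantile coupling maximises covariance and $\sigma \ge 0$.
	\item On the grid, every bicausal coupling is obtained by running the two schemes with two sequences of Gaussian variables. Making these sequences equal, one step at a time, can only improve the coupling.
\end{enumerate}
No PDE, error rate, approximation of coefficients, or stability theorem for transport problems enters, and we do not need to represent bicausal couplings by correlated Brownian motions. Steps (a) and (b) may be summarised as follows.

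\begin{auxresult*}
Whenever \eqref{eq:sde} has a unique strong solution, there is a scheme that is increasing in the Brownian increments, has the law of the solution on the grid, and converges to the solution in probability.
\end{auxresult*}

It is left open in \cite[Section 1]{HR24} whether optimality holds for scalar Markovian equations outside classes (1)--(3). Our result shows that it does, for all strongly well-posed equations. The quantile scheme is only a tool for the proof and comes with no rate. We neither use nor reprove the convergence rates for the semi-implicit scheme, which are a separate result of \cite{HR24}.

\subsection{Structure of the article}
Section~\ref{sec:ot} sets up the transport problem, and Section~\ref{sec:prelim} recalls three elementary facts. Steps (a)--(c) are carried out in Section~\ref{sec:scheme}. We deduce the main theorem in Section~\ref{sec:general} and its numerical consequence in Section~\ref{sec:computation}. Appendix~\ref{app:prelim} proves the elementary facts, and Appendix~\ref{app:classes} checks that the equations in classes (1)--(3) are well posed. Sources for the individual arguments are given where they are used.

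\section{Optimal transport between laws of SDEs}\label{sec:ot}

Let $\Omega \coloneqq C([0,T],\R)$ carry the uniform norm, and let $(\omega, \bar\omega)$ be the coordinates on $\Omega \times \Omega$. We write $\Pc_p(\Omega)$ for the set of laws under which $\int_0^T |\omega_t|^p \D t$ is integrable, and $\F^Y$ for the completed natural filtration of a process $Y$. We set $\Rb \coloneqq [-\infty,\infty]$ and $\gamma_h \coloneqq \mathcal N(0,h)$, and we denote convergence in law by $\Rightarrow$. \emph{Increasing} always means non-decreasing.

\subsection{Bicausal optimal transport}

\begin{definition}[bicausal coupling]\label{def:bicausal}
A coupling $\pi = \Law(Y,\bar Y)$ of two laws $\mu, \nu$ on $\Omega$ belongs to $\cplbc(\mu,\nu)$ if, for every $s \in [0,T]$, the $\sigma$-algebras $\F^{\bar Y}_s$ and $\F^Y_T$ are conditionally independent given $\F^Y_s$, and likewise with $Y$ and $\bar Y$ interchanged.
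\end{definition}

\begin{assumption}\label{ass:cost}
The cost $c \colon [0,T] \times \R^2 \to \R$ is Borel, and there are $p \ge 1$ and $K \ge 0$ such that each $c_t$ is continuous, satisfies $|c_t(x,y)| \le K(1 + |x|^p + |y|^p)$, and is \emph{submodular}:
\begin{equation}\label{eq:submodular}
	c_t(x,y) + c_t(x',y') \le c_t(x,y') + c_t(x',y) \quad \text{for } x \le x', \ y \le y'.
\end{equation}
\end{assumption}

For $\mu, \nu \in \Pc_p(\Omega)$, we study the problem
\begin{equation}\label{eq:bcot}\tag{BCOT}
	V_c(\mu,\nu) \coloneqq \inf_{\pi \in \cplbc(\mu,\nu)} \E^\pi\biggl[\int_0^T c_t(\omega_t,\bar\omega_t) \D t\biggr].
\end{equation}

\begin{remark}[sign of the cost]\label{rem:sign}
In \cite[Assumption 2.11]{HR24}, inequality \eqref{eq:submodular} appears reversed. This is a misprint: the cost $|x-y|^p$ used there satisfies \eqref{eq:submodular}, whereas for $c_t(x,y) = xy$ and two Brownian motions the product coupling is strictly cheaper than the synchronous one. For costs with the reversed inequality, our theorem applied to $-c$ shows that the synchronous coupling is a maximiser.
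\end{remark}

\subsection{The synchronous coupling}

A solution of \eqref{eq:sde} is understood to be continuous and adapted, with $\int_0^T (|b_t| + \sigma_t^2)(X_t) \D t < \infty$ almost surely.

\begin{assumption}\label{ass:wp}
For the given initial value $x_0$ at time $0$, the SDE \eqref{eq:sde} has a strong solution and pathwise uniqueness holds.
\end{assumption}

In other words, there is a Borel map $F \colon \Omega \to \Omega$ with the following property \cite[Chapter IV, \S 1]{IW89}. If $W$ is a Brownian motion in any filtration satisfying the usual conditions, then $F(W)$ is $\F^W$-adapted and is the only solution of \eqref{eq:sde} driven by $W$. Objects associated with the second equation carry a bar.

\begin{definition}[synchronous coupling]\label{def:sync}
Let both equations satisfy Assumption~\ref{ass:wp}. For one Brownian motion $W$, set $X \coloneqq F(W)$ and $\bar X \coloneqq \bar F(W)$. The \emph{synchronous coupling} of $\mu \coloneqq \Law(X)$ and $\nu \coloneqq \Law(\bar X)$ is $\Law(X,\bar X)$.
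\end{definition}

\section{Preliminary results}\label{sec:prelim}

The following facts are classical, and each is proved in a few lines in Appendix~\ref{app:prelim}. The first is the distributional transform; see \cite{Ru09}.

\begin{lemma}\label{lem:transform}
Let $g \colon \R \to \Rb$ be increasing, let $Y$ have law $g_\#\gamma_h$, and let $V$ be uniform on $(0,1)$ and independent of $Y$. Define $\xi$ by $\gamma_h((-\infty,\xi]) = \gamma_h(g < Y) + V \gamma_h(g = Y)$. Then $\xi$ has law $\gamma_h$, and $Y = g(\xi)$ almost surely.
\end{lemma}

The second is a basic property of stable convergence; see \cite{JM81}.

\begin{lemma}\label{lem:stable}
Let $W$ be a Brownian motion and suppose that $(W,Z_n) \Rightarrow (W,Z)$, where $Z_n, Z$ take values in a Polish space. Then $(\varphi(W),Z_n) \Rightarrow (\varphi(W),Z)$ for every Borel map $\varphi$ from $\Omega$ to a separable Banach space.
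\end{lemma}

The third reduces submodular costs to indicators of quadrants; see \cite{CSS76, Tc80}.

\begin{lemma}\label{lem:quadrants}
Let $\eta, \eta'$ be laws on $\R^2$ with the same marginals and finite $p$\textsuperscript{th} moments. Suppose that $\eta(Q) \le \eta'(Q)$ for every quadrant $Q = (a,\infty) \times (\bar a,\infty)$. Then $\int c_t \D\eta' \le \int c_t \D\eta$ for every $c_t$ as in Assumption~\ref{ass:cost}.
\end{lemma}

\section{SDEs with unique strong solutions}\label{sec:scheme}

Throughout this section, Assumption~\ref{ass:wp} is in force and $X = F(W)$.

\subsection{Monotone transition laws}

That pathwise uniqueness prevents scalar solutions from crossing is a classical observation. We use it in a form that does not require the equation to be restarted from other points.

\begin{lemma}\label{lem:monotone}
For $0 \le s < t \le T$, there is a Borel function $q_{s,t} \colon \Rb \times \R \to \Rb$, increasing in each argument, such that
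\begin{equation}\label{eq:kernel}
	\Law(X_t \mid \F^W_s) = q_{s,t}(X_s,\cdot)_\#\gamma_{t-s} \quad \text{almost surely}.
\end{equation}
In particular, $X$ is a Markov process with respect to $\F^W$.
\end{lemma}

\begin{proof}
Let $W'$ follow a Brownian motion independent of $W$ on $[0,s]$, and have the increments of $W$ after time $s$. Both are Brownian motions in their joint filtration. Set $X' \coloneqq F(W')$. The process that switches from $X$ to $X'$ at their first meeting in $[s,T]$ solves \eqref{eq:sde} driven by $W$, so it equals $X$. Thus the two paths stay together once they meet, and by continuity $X_t \le X'_t$ almost surely on $\{X_s \le X'_s\}$.

Let $Q(z)$ be the left-continuous quantile of $\Law(X_t \mid \F^W_s)$ at level $\gamma_{t-s}((-\infty,z])$, so that this conditional law is $Q_\#\gamma_{t-s}$. Define $Q'$ from $W'$ in the same way. Then $(X'_s,Q')$ is an independent copy of $(X_s,Q)$. Neither conditional law changes if we condition on $\F^W_s \vee \F^{W'}_s$ instead. Hence, for each $z \in \R$,
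\begin{equation}\label{eq:order}
	Q(z) \le Q'(z) \quad \text{almost surely on } \{X_s \le X'_s\}.
\end{equation}

Let $q(x,z)$ be the essential supremum of $Q(z)$ on $\{X_s \le x\}$, with value $-\infty$ if this event is null. The function $q$ is increasing in each argument and left-continuous in $z$, and so it is Borel. Fix $z$. By \eqref{eq:order} and Fubini's theorem, $q(X'_s,z) \le Q'(z)$, and therefore $q(X_s,z) \le Q(z)$, almost surely. Conversely, take a countable dense subset of $\R$ that contains the discontinuities of $q(\cdot,z)$. Almost surely, $Q(z) \le q(x,z)$ for all $x \ge X_s$ in this set, which gives $Q(z) \le q(X_s,z)$. By left-continuity, $Q = q(X_s,\cdot)$ almost surely, and we take $q_{s,t} \coloneqq q$.
\end{proof}

\subsection{Quantile scheme}

Let $N$ be a power of $2$, set $h = T/N$, and write $\Delta Y_k \coloneqq Y_{kh} - Y_{(k-1)h}$ for the increments of a process $Y$. A time is called \emph{dyadic} if it lies on one of these grids.

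\begin{definition}[quantile scheme]\label{def:scheme}
Set $q_k \coloneqq q_{(k-1)h,kh}$. For $z \in \R^N$, define
\[
	f^h_0(z) \coloneqq x_0, \qquad f^h_{kh}(z) \coloneqq q_k\bigl(f^h_{(k-1)h}(z), z_k\bigr), \quad k \in \{1,\dotsc,N\}.
\]
The \emph{quantile scheme} is $X^h_{kh} \coloneqq f^h_{kh}(\Delta W_1,\dotsc,\Delta W_N)$.
\end{definition}

By Lemma~\ref{lem:monotone}, each $f^h_{kh}$ is Borel and increasing in every coordinate. We call $\xi = (\xi_1,\dotsc,\xi_N)$ a \emph{noise} for a filtration $(\Hc_k)_{k=0}^N$ if each $\xi_k$ is $\Hc_k$-measurable, is independent of $\Hc_{k-1}$, and has law $\gamma_h$. Every noise has law $\gamma_h^{\otimes N}$. With a suitable noise, the scheme reproduces the process exactly.

\begin{lemma}\label{lem:noise}
Let $Y$ be adapted to a filtration $\G$, with $Y_0 = x_0$ and $\Law(Y_t \mid \G_s) = q_{s,t}(Y_s,\cdot)_\#\gamma_{t-s}$ for all $s < t$. Take independent uniform variables $V_1,\dotsc,V_N$, independent of $\G_T$, and set $\Hc_k \coloneqq \G_{kh} \vee \sigma(V_1,\dotsc,V_k)$. Then there is a noise $\xi$ for $(\Hc_k)$ such that, almost surely,
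\[
	Y_{kh} = q_k(Y_{(k-1)h},\xi_k) = f^h_{kh}(\xi), \quad k \in \{1,\dotsc,N\}.
\]
\end{lemma}

\begin{proof}
Conditionally on $\Hc_{k-1}$, apply Lemma~\ref{lem:transform} to $Y_{kh}$ and $V_k$ with $g = q_k(Y_{(k-1)h},\cdot)$.
\end{proof}

Taking $Y = X$ and $\G = \F^W$, we see that $X^h$ has the law of $X$ on the grid. In particular, it is almost surely finite. To prove convergence, we show that any limit of the corresponding noises drives $X$. The passage from weak limits to convergence in probability through pathwise uniqueness is in the spirit of Gy\"ongy and Krylov \cite{GK96}.

\begin{theorem}\label{thm:convergence}
For every dyadic $t$, we have $X^h_t \to X_t$ in probability as $h \to 0$.
\end{theorem}

\begin{proof}
Let $\xi$ be the noise given by Lemma~\ref{lem:noise} for $Y = X$ and $\G = \F^W$. Let $B^h$ and $W^h$ be the piecewise linear paths from $0$ with increments $\xi_k$ and $\Delta W_k$, respectively. They have the same law, and $W^h \to W$ uniformly. So the pairs $(W,B^h)$ are tight. Let $(W,B)$ denote any subsequential limit in law. Functionals of $W$, such as $X$, keep their names on the limiting space.

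For dyadic $r < s$ and small $h$, each of $W_s - W_r$ and $B^h_s - B^h_r$ has law $\gamma_{s-r}$ and is independent of $(W,B^h)|_{[0,r]}$. This passes to the limit, and then to all $r < s$ by continuity. Hence $W$ and $B$ are Brownian motions in their augmented joint filtration. We claim that $X = F(B)$.

By It\^o's formula, the bounded process $S \coloneqq \arctan X$ has the form $S = S_0 + A + M$, where $A$ is continuous and of finite variation, and
\[
	M = \int_0^\cdot H_s \D W_s, \qquad H_s \coloneqq \frac{\sigma_s(X_s)}{1 + X_s^2} \ge 0.
\]
Set $\delta_k \coloneqq \Delta W_k - \xi_k$. Conditionally on $\Hc_{k-1}$, we have $\Delta S_k = g(\xi_k)$ for a bounded increasing function $g$. A primitive $\Psi$ of $g$ is convex, so $g(\xi_k)\delta_k \le \Psi(\Delta W_k) - \Psi(\xi_k)$. Since $\Delta W_k$ and $\xi_k$ have the same conditional law, we obtain the key inequality
\begin{equation}\label{eq:key}
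	\E[\Delta S_k \, \delta_k \mid \Hc_{k-1}] \le 0.
\end{equation}

For $R > 0$, let $\tau \coloneqq T \wedge \inf\{s : \int_0^s |\ds A| + \langle M \rangle_s \ge R\}$ and $M^\tau \coloneqq M_{\cdot \wedge \tau}$. At most one grid interval has $\tau$ in its interior, and $|S| \le 2$, so
\[
	\sum_{k=1}^N \bigl| \mathbf 1_{\{(k-1)h < \tau\}} \Delta S_k - \Delta M^\tau_k \bigr| \le R + 4.
\]
Multiply \eqref{eq:key} by $\mathbf 1_{\{(k-1)h < \tau\}}$, sum over $k$, and take expectations. As $\Delta M^\tau_k$ and $\delta_k$ are square-integrable martingale differences for $(\Hc_k)$, this yields
\[
	\E\bigl[M_\tau (W_T - B^h_T)\bigr] = \sum_{k=1}^N \E[\Delta M^\tau_k \, \delta_k] \le (R+4)\, \E\Bigl[\max_k |\delta_k|\Bigr].
\]
The right-hand side tends to $0$, because $\sum_k \E[\delta_k^4] \le 48Th$. By Lemma~\ref{lem:stable}, $(M_\tau,W,B^h) \Rightarrow (M_\tau,W,B)$ along the subsequence, and the product on the left-hand side is bounded in $L^{4/3}$. We may therefore pass to the limit. For $D \coloneqq W - B$, we have $\langle D \rangle_s = 2s - 2\langle W,B \rangle_s = 2 \langle W,D \rangle_s$, and so
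\[
	0 \ge \E[M_\tau D_T] = \E\biggl[\int_0^\tau H_s \D\langle W,D \rangle_s\biggr] = \frac12 \E\biggl[\int_0^\tau H_s \D\langle D \rangle_s\biggr].
\]
Since $H \ge 0$ and $R$ is arbitrary, almost surely $\sigma_s(X_s) = 0$ for $\ds\langle D \rangle$-almost every $s$. Hence $\int_0^\cdot \sigma_s(X_s) \D W_s = \int_0^\cdot \sigma_s(X_s) \D B_s$. So $X$ solves \eqref{eq:sde} driven by $B$, and pathwise uniqueness proves the claim.

By Lemma~\ref{lem:stable} and the claim, $(B^h,X) \Rightarrow (B,F(B))$. This limit has the law of $(W,X)$ whichever subsequence was chosen, so the whole sequence converges. As $X_t = f^h_t(\xi)$, the pair $(B^h,X_t)$ has the law of $(W^h,X^h_t)$. Using $W^h \to W$, we find $(W,X^h_t) \Rightarrow (W,X_t)$. Lemma~\ref{lem:stable} now gives $(X_t,X^h_t) \Rightarrow (X_t,X_t)$, that is, $X^h_t - X_t \to 0$ in probability.
\end{proof}

\subsection{Application to optimal transport}

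The next lemma is a version, for indicator functions, of the optimality of the Knothe--Rosenblatt rearrangement \cite{Ru85, BBLZ17, BKR22}. We prove it by Lindeberg's replacement method. A set in $\R^N$ is called \emph{increasing} if its indicator is increasing in every coordinate.

\begin{lemma}\label{lem:exchange}
Let $\xi, \bar\xi$ be noises for the same filtration $(\Hc_k)$, and let $U, \bar U \subseteq \R^N$ be increasing Borel sets. Then $\P[\xi \in U, \, \bar\xi \in \bar U] \le \gamma_h^{\otimes N}(U \cap \bar U)$.
\end{lemma}

\begin{proof}
Let $\zeta$ have law $\gamma_h^{\otimes N}$ and be independent of $\Hc_N$. Define
\[
	p_k \coloneqq \P\bigl[(\xi_1,\dotsc,\xi_k,\zeta_{k+1},\dotsc,\zeta_N) \in U, \ (\bar\xi_1,\dotsc,\bar\xi_k,\zeta_{k+1},\dotsc,\zeta_N) \in \bar U\bigr].
\]
Condition on $\Hc_{k-1}$ and $\zeta_{k+1},\dotsc,\zeta_N$. The events defining $p_k$ and $p_{k-1}$ become $\{\xi_k \in I, \, \bar\xi_k \in \bar I\}$ and $\{\zeta_k \in I \cap \bar I\}$, where $I, \bar I$ are increasing subsets of $\R$ and hence nested. Each of $\xi_k, \bar\xi_k, \zeta_k$ still has law $\gamma_h$. So the first event has conditional probability at most $\gamma_h(I) \wedge \gamma_h(\bar I) = \gamma_h(I \cap \bar I)$, which is that of the second. Thus $p_N \le \dotsb \le p_0$.
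\end{proof}

\begin{remark}
The joint law of the two quantile schemes is the Knothe--Rosenblatt rearrangement of the sampled laws $\mu$ and $\nu$. The view of the synchronous coupling as a limit of such rearrangements is due to \cite{BKR22}, where they are applied to the laws of truncated Euler--Maruyama schemes. Conditional quantiles are used in \cite{AJK14} to couple a diffusion with its Euler--Maruyama scheme.
\end{remark}

\section{General optimality of the synchronous coupling}\label{sec:general}

\begin{theorem}\label{thm:main}
Let both equations satisfy Assumption~\ref{ass:wp}, and let $X, \bar X, \mu, \nu$ be as in Definition~\ref{def:sync}. Then the synchronous coupling is bicausal and, for all $\pi \in \cplbc(\mu,\nu)$, $t \in [0,T]$, and $a, \bar a \in \R$,
\begin{equation}\label{eq:concordance}
	\pi[\omega_t > a, \, \bar\omega_t > \bar a] \le \P[X_t > a, \, \bar X_t > \bar a].
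\end{equation}
If $c$ satisfies Assumption~\ref{ass:cost} and $\mu, \nu \in \Pc_p(\Omega)$, then the synchronous coupling attains the infimum in \eqref{eq:bcot}.
\end{theorem}

\begin{proof}
By the Markov property in Lemma~\ref{lem:monotone}, $\F^W_s$ and $\F^X_T$ are conditionally independent given $\F^X_s$. Since $\F^{\bar X}_s \subseteq \F^W_s$, this and the symmetric statement show that $\Law(X,\bar X)$ is bicausal.

Let $\pi = \Law(Y,\bar Y)$ be bicausal and set $\G_s \coloneqq \F^Y_s \vee \F^{\bar Y}_s$. By Definition~\ref{def:bicausal}, and by \eqref{eq:kernel} together with $\Law(Y) = \Law(X)$,
\[
	\Law(Y_t \mid \G_s) = \Law(Y_t \mid \F^Y_s) = q_{s,t}(Y_s,\cdot)_\#\gamma_{t-s}, \quad s < t,
\]
and similarly for $\bar Y$. Lemma~\ref{lem:noise} thus provides two noises $\xi, \bar\xi$ for the same filtration such that $Y_t = f^h_t(\xi)$ and $\bar Y_t = \bar f^h_t(\bar\xi)$ on the grid. The sets $\{f^h_t > a\}$ and $\{\bar f^h_t > \bar a\}$ are increasing. For dyadic $t$, Lemma~\ref{lem:exchange} and Theorem~\ref{thm:convergence} therefore give
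\[
	\P[Y_t > a, \, \bar Y_t > \bar a] \le \limsup_{h \to 0} \P[X^h_t > a, \, \bar X^h_t > \bar a] \le \P[X_t \ge a, \, \bar X_t \ge \bar a].
\]
By continuity of the paths, the first term is lower semicontinuous in $t$ and the last is upper semicontinuous. The inequality between them thus holds for all $t$. Replacing $(a,\bar a)$ by $(a+\varepsilon,\bar a+\varepsilon)$ and letting $\varepsilon \searrow 0$ proves \eqref{eq:concordance}.

Finally, if $\mu, \nu \in \Pc_p(\Omega)$, then $X_t, \bar X_t \in L^p$ for almost every $t$. For such $t$, Lemma~\ref{lem:quadrants} gives $\E[c_t(X_t,\bar X_t)] \le \E^\pi[c_t(\omega_t,\bar\omega_t)]$, and it remains to integrate over $t$.
\end{proof}

To recover the theorem of Hitz and Robinson, we recall their conditions \cite[Assumptions 3.7, 4.1, 5.1]{HR24}.

\begin{assumption}\label{ass:classes}
The pair $(b,\sigma)$ satisfies one of the following.
\begin{enumerate}[label=(\arabic*)]
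	\item Both coefficients are continuous and grow at most linearly in $x$, and pathwise uniqueness holds for \eqref{eq:sde}.
	\item Both coefficients are independent of time, and $\sigma$ is Lipschitz. There are a finite set $J \subset \R$, on which $\sigma > 0$, and constants $L, \kappa, r > 0$ such that, for $x, y$ in the same component of $\R \setminus J$,
	\[
		(x-y)(b(x)-b(y)) \le L|x-y|^2, \qquad |b(x)-b(y)| \le L\bigl(e^{\kappa|x|^r} + e^{\kappa|y|^r}\bigr)|x-y|.
	\]
	\item The drift is bounded and measurable. The diffusion coefficient is continuous, bounded, bounded away from zero, and $\alpha$-H\"older in $x$ uniformly in $t$, for some $\alpha \in [1/2,1]$.
\end{enumerate}
\end{assumption}

These conditions are needed only to ensure that the transport problem is well defined. The following lemma is derived from known existence theorems in Appendix~\ref{app:classes}.

\begin{lemma}\label{lem:classes}
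Assumption~\ref{ass:classes} implies Assumption~\ref{ass:wp}, and that $\mu \in \Pc_p(\Omega)$ for all $p \ge 1$.
\end{lemma}

Together with Theorem~\ref{thm:main}, it gives the result at once.

\begin{corollary}[{\cite[Theorem 6.1]{HR24}}]\label{cor:HR}
Let $(b,\sigma)$ and $(\bar b,\bar\sigma)$ satisfy Assumption~\ref{ass:classes}, possibly in different cases, and let $c$ satisfy Assumption~\ref{ass:cost}. Then the synchronous coupling is optimal for \eqref{eq:bcot}.
\end{corollary}

\section{Computation of the adapted Wasserstein distance}\label{sec:computation}

The numerical consequence drawn in \cite[Section 7]{HR24} holds in the same generality. Write $\|Z\|_p^p \coloneqq \E[\int_0^T |Z_t|^p \D t]$.

\begin{corollary}
Let both equations satisfy Assumption~\ref{ass:wp}, with $\mu, \nu \in \Pc_p(\Omega)$. If $Z, \bar Z$ are $p$-integrable approximations of $X, \bar X$ built from the common Brownian motion $W$, then
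\[
	\bigl| \AW_p(\mu,\nu) - \|Z - \bar Z\|_p \bigr| \le \|X - Z\|_p + \|\bar X - \bar Z\|_p.
\]
\end{corollary}

\begin{proof}
The cost $|x-y|^p$ satisfies \eqref{eq:submodular} by convexity of $|\cdot|^p$. Hence $\AW_p(\mu,\nu) = \|X - \bar X\|_p$ by Theorem~\ref{thm:main}, and the bound is the triangle inequality.
\end{proof}

\appendix

\section{Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:transform}]
The claim depends only on the law of $(Y,V)$, so we may take $Y = g(\zeta)$, where $\zeta$ has law $\gamma_h$ and is independent of $V$. If the level set $\{g = Y\}$ is a single point, then $\xi = \zeta$. Otherwise it is one of countably many non-trivial intervals and, given $Y$, each of $\xi$ and $\zeta$ has law $\gamma_h$ conditioned on that interval. So $(Y,\xi)$ has the law of $(Y,\zeta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
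The claim is clear for continuous $\varphi$. In general, for each $\varepsilon > 0$ there is a continuous $\varphi_\varepsilon$ with $\P[\|\varphi(W) - \varphi_\varepsilon(W)\| > \varepsilon] < \varepsilon$. This bound does not involve $n$, so the claim follows by testing against bounded Lipschitz functions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quadrants}]
For $R > 0$, write $x^R \coloneqq (-R) \vee (x \wedge R)$. By continuity and \eqref{eq:submodular}, the rectangle increments of $-c_t$ define a finite non-negative measure $m$ on $[-R,R)^2$. For all $x, y \in \R$,
\[
	c_t(x^R,y^R) = c_t(x^R,-R) + c_t(-R,y^R) - c_t(-R,-R) - \int \mathbf 1_{\{x > a, \, y > \bar a\}} \, m(\ds a,\ds\bar a).
\]
The first three terms on the right have the same integrals under $\eta$ and $\eta'$. By Fubini's theorem, $\int c_t(x^R,y^R) \D\eta' \le \int c_t(x^R,y^R) \D\eta$. Let $R \to \infty$ and use dominated convergence.
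\end{proof}

\section{Proofs from Section~\ref{sec:general}}\label{app:classes}

We use three published well-posedness results.
\begin{itemize}
	\item Continuous coefficients of linear growth admit a weak solution \cite{Sk65}, and weak existence with pathwise uniqueness implies strong existence \cite{YW71}.
	\item Under condition (3) of Assumption~\ref{ass:classes}, there is a unique strong solution \cite[Theorem 4]{Zv74}.
	\item For time-independent coefficients, there is a unique strong solution from every initial value if $b$ is Lipschitz on each component of the complement of a finite set, and $\sigma$ is Lipschitz and non-zero on that set \cite[Theorem 2.6]{LS17}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
In each case there is a constant $C$ such that
\begin{equation}\label{eq:growth}
	\operatorname{sign}(x)\, b_t(x) \le C(1+|x|), \qquad \sigma_t(x) \le C(1+|x|).
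\end{equation}
In case (2), this holds because $b$ is locally bounded and is one-sided Lipschitz on the unbounded components of $\R \setminus J$. Let $\theta_R$ be the exit time of a solution from $(-R,R)$. For $p \ge 1$, It\^o's formula, \eqref{eq:growth}, and Gronwall's inequality give
\begin{equation}\label{eq:moments}
	\E\bigl[(1 + X_{t \wedge \theta_R}^2)^p\bigr] \le (1 + x_0^2)^p e^{C_p t},
\end{equation}
where $C_p$ depends only on $C$ and $p$. By Fatou's lemma, the law of any solution lies in $\Pc_p(\Omega)$. The first two results above now settle cases (1) and (3).

In case (2), take $R$ so large that $J \cup \{x_0\} \subset (-R,R)$. The third result applies to the truncated drift $x \mapsto b((-R) \vee (x \wedge R))$ and gives a unique strong solution $X^{(R)}$. Any process that solves \eqref{eq:sde} until it leaves $(-R,R)$ can be continued from $\pm R$ to a solution of the truncated equation, so it agrees with $X^{(R)}$ until that time. This proves pathwise uniqueness and shows that the processes $X^{(R)}$ are consistent. The truncated drifts satisfy \eqref{eq:growth} with the same $C$, so \eqref{eq:moments} gives $\P[\theta_R \le T] \to 0$ as $R \to \infty$. The processes $X^{(R)}$ therefore combine to a strong solution on $[0,T]$.
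\end{proof}

\end{document}
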